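\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Aspherical spaces with one singular point]{Quinn's obstruction and the Borel conjecture for aspherical spaces with one singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether a closed aspherical homology manifold can have non-trivial Quinn index. We show that every index occurs once a single singular point is allowed. In each odd dimension $n\geq 7$ we construct a hyperbolic group $\Gamma$ such that, for every $I\in 1+8\Z$, some compact model for $B\Gamma$ is a homology $n$--manifold of index $I$ away from one point. The same group has infinitely many non-homeomorphic compact models that are topological manifolds away from one point, and their Pontryagin classes differ. The proof rests on a uniform rank bound for transfers in odd-dimensional $L$--theory. The closed case remains open.
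\end{abstract}

\maketitle

\section{Introduction}

The resolution obstruction, introduced by Quinn~\cite{Quinn}, assigns to a connected ANR homology manifold $X$ an integer $I(X)\in 1+8\Z$, called its \emph{index}. The index can be computed on any non-empty connected open subset. In dimensions at least five it equals $1$ exactly when $X$ is a cell-like image of a manifold. Bryant, Ferry, Mio, and Weinberger~\cite{BFMW} showed that every value occurs in dimensions at least six. This article concerns the index, and the Pontryagin classes that accompany it, for aspherical spaces.

The Borel conjecture predicts that a closed aspherical manifold is determined up to homeomorphism by its fundamental group. The Novikov conjecture implies that the group at least determines the rational Pontryagin classes. Both are studied through assembly maps. For groups with finite decomposition complexity and a finite classifying space, Guentner--Tessera--Yu~\cite{GTY} and Ramras--Tessera--Yu~\cite{RTY} proved integral injectivity of these maps in $L$-- and $K$--theory, and \cite{GTY} deduced the stable Borel conjecture. For torsion-free hyperbolic groups the assembly maps with coefficients in $\Z$ are isomorphisms~\cite{BL,BLR}.

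There is also an existence question, due to Wall: in high dimensions, is every finitely presented Poincar\'e duality group the fundamental group of a closed aspherical manifold? Assembly isomorphisms do not settle it, because they produce only a homology manifold, whose index must then be computed. Bartels, L\"uck, and Weinberger~\cite{BLW} showed that the index is $1$ for a hyperbolic group whose boundary is a sphere. No closed aspherical homology manifold of any other index is known.

We do not answer Wall's question. What we prove is that asphericity places no restriction on the index when the homology manifold condition is dropped at one point.

\begin{theorem}\label{main}
Let $n\geq 7$ be odd. There is a torsion-free hyperbolic group $\Gamma$ with the following properties.
\begin{enumerate}
\item For every $I\in 1+8\Z$ there are a compact aspherical ANR $Y$ with $\pi_1 Y\cong\Gamma$ and a point $y\in Y$ such that $Y\setminus\{y\}$ is a connected oriented homology $n$--manifold of index $I$.
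\item There are infinitely many pairwise non-homeomorphic compact aspherical ANRs with fundamental group $\Gamma$, each of which is an oriented topological $n$--manifold away from one point. They are distinguished by the first rational Pontryagin class of the manifold part.
\end{enumerate}
\end{theorem}

The spaces in (1) are quotients of \emph{closed} homology manifolds. Writing $n=2a+1$, we construct a closed homology manifold of index $I$ whose universal cover is homotopy equivalent to a wedge of $a$--spheres. It becomes aspherical when a finite wedge of embedded $a$--spheres is collapsed. Part (2) shows that the conclusions of the Borel and Novikov conjectures fail for aspherical spaces with one singular point, although the assembly maps of $\Gamma$ are isomorphisms.

The main algebraic ingredient says that an odd-dimensional surgery obstruction needs no more room in a large cyclic cover than in a small one. Let $U_r(\Lambda)$ denote the isometry group of the hyperbolic $(-1)^a$--quadratic form on $\Lambda^{2r}$. Each $u\in U_r(\Lambda)$ defines a class $[u]$ in the projective $L$--group $L_{2a+1}(\Lambda)$.

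\begin{theorem}\label{rank}
Let $\varphi\colon \Gamma\to\Z$ be a surjective homomorphism, set $\Gamma_m=\varphi^{-1}(m\Z)$, and let $u\in U_r(\Z\Gamma)$. There is an integer $r_0$ such that, for every odd $m\geq 1$, the transfer of $[u]$ to $L_{2a+1}(\Z\Gamma_m)$ lies in the image of $U_{r_0}(\Z\Gamma_m)$.
\end{theorem}

The obvious representative of the transfer lies in $U_{rm}(\Z\Gamma_m)$, so the content is that $r_0$ does not depend on $m$.

In outline, Theorem~\ref{main} is proved as follows. We start with an aspherical polyhedron having $k$ singular points, each with link $S^a\times S^a$. Over the group ring, the links together carry a hyperbolic form of rank $k$. The usual resolution of the singularities kills the standard Lagrangian. We kill a different Lagrangian, one that mixes the singular points of the universal cover. This changes the symmetric signature by an arbitrary class coming from $U_k$. The class that changes the index may a priori need rank far larger than $k$, and adding singular points also makes the group more complicated. Theorem~\ref{rank} breaks this circle: in the $m$--fold cyclic cover there are $km$ singular points, while the rank needed stays bounded.

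Several ideas are borrowed. Regluing along the boundary of a neighborhood of the $2$--skeleton, by means of Wall's realization theorem, is the first step of the construction in~\cite{BFMW}. The linearization used for Theorem~\ref{rank} is a unitary form of Higman's trick, as in the work of Novikov~\cite{Novikov} and Ranicki~\cite{Ran-III} on Laurent extensions. That multiples of an odd-dimensional class can be represented without increasing its size is related to Gromov's discussion of Morse inequalities in~\cite{Gromov}.

The closest results on singular spaces that we know of go in the opposite direction. Banagl~\cite{Banagl} proved that the $L$--class of a pseudomanifold does not depend on a choice of Lagrangians made \emph{locally} along the strata. Albin, Leichtnam, Mazzeo, and Piazza~\cite{ALMP} proved Novikov-type invariance under \emph{stratified} homotopy equivalences. Our Lagrangians are not local, and our homotopy equivalences are not stratified.

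\vspace{.15in}
\noindent{\bf Organization:} Section~\ref{forms} recalls the odd-dimensional $L$--groups, and Section~\ref{transfers} proves Theorem~\ref{rank}. Section~\ref{nodal} constructs the aspherical polyhedra. Section~\ref{twisted} resolves their singularities along an arbitrary Lagrangian. Theorem~\ref{main} is proved in the final section.

\section{Quadratic forms and formations}\label{forms}

Throughout, $n=2a+1$. Group rings carry the involution $g\mapsto g^{-1}$, and modules are left modules. A \emph{form} over a group ring $\Lambda$ is a nonsingular $(-1)^a$--quadratic form on a finitely generated projective module. We write $\perp$ for orthogonal sum. The hyperbolic form of rank $r$ has basis $e_1,\dots,e_r,f_1,\dots,f_r$, and its standard Lagrangian $F_0$ is spanned by the $e_j$.

The group $L_n(\Lambda)$ is the Witt group of \emph{formations} $(\mu;F,G)$, where $F$ and $G$ are Lagrangians of a form $\mu$; see~\cite{Ran-I} and~\cite[Chapter 6]{Wall}. Addition is orthogonal sum, a formation with $\mu=F\oplus G$ represents zero, and
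\begin{equation}\label{sum}
[\mu;F,G]+[\mu;G,G']=[\mu;F,G'].
\end{equation}
If $g$ is an isometry of $\mu$, then (\ref{sum}) shows that $[\mu;F,gF]$ is independent of the Lagrangian $F$ and is additive in $g$.

\begin{definition}
Let $g$ be an isometry of a form $\mu$, and let $\Delta$ be the diagonal Lagrangian of $\mu\perp-\mu$. We set
$$[g]=[\mu\perp-\mu;\ \Delta,\ (g\perp 1)\Delta]\in L_n(\Lambda).$$
\end{definition}

This class is additive under composition and under orthogonal sum, and it is invariant under conjugation by isometries. For $u\in U_r(\Lambda)$, replacing $\Delta$ by $F_0\oplus F_0$ shows that $[u]$ is the usual class, given by the Lagrangians $F_0$ and $uF_0$. In particular, \emph{the image of $U_r(\Lambda)$ is a subgroup of $L_n(\Lambda)$}, and it increases with $r$.

\begin{lemma}\label{reduction}
Let $(\mu;F,G)$ be a formation and let $S$ be a direct summand of $F$. If the pairing induces a surjection $G\to S^*$, then
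$$[\mu;F,G]=[S^\perp/S;\ F/S,\ G\cap S^\perp].$$
\end{lemma}
\begin{proof}
Choose $S'\subset G$ mapping isomorphically onto $S^*$. Then $S\oplus S'$ is a hyperbolic subform, and its orthogonal complement $\mu'$ is isometric to $S^\perp/S$. We have $F=S\oplus(F\cap\mu')$ and $G=S'\oplus(G\cap\mu')$, with $G\cap\mu'=G\cap S^\perp$. So the formation is the sum of $(S\oplus S';S,S')$, which represents zero, and the formation in the statement.
\end{proof}

For a subgroup $\Gamma'\subset\Gamma$, let $\Z\Gamma\to\Z\Gamma'$ be the projection that discards the group elements outside $\Gamma'$. Composing with it turns a $\Z\Gamma$--valued quadratic form into a $\Z\Gamma'$--valued one on the same module. When the index is finite, this defines the \emph{transfer} $L_n(\Z\Gamma)\to L_n(\Z\Gamma')$. It sends $[g]$ to the class of $g$ regarded as an isometry over $\Z\Gamma'$. It sends the surgery obstruction of a normal map to that of the corresponding finite cover.

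\begin{remark}\label{decorations}
If $\Gamma$ is torsion-free and hyperbolic, then $\mathrm{Wh}(\Gamma)=\wt K_0(\Z\Gamma)=0$ by~\cite{BLR}. The simple, free, and projective $L$--groups therefore agree, and every element of $L_n(\Z\Gamma)$ comes from some $U_r(\Z\Gamma)$. This applies in Sections~\ref{twisted} and~\ref{final}.
\end{remark}

\section{Transfers to cyclic covers}\label{transfers}

Fix a surjection $\varphi\colon\Gamma\to\Z$ and an element $t$ with $\varphi(t)=1$. Put $\Lambda=\Z\Gamma$ and $R=\Z[\ker\varphi]$, so that $\Lambda=\bigoplus_{i\in\Z}t^iR$. A form $\lambda$ over $R$ induces a form
$$\Lambda\otimes_R\lambda=\bigoplus_{i\in\Z}t^i\otimes\lambda$$
over $\Lambda$. We will deduce Theorem~\ref{rank} from the following normal form.

\begin{proposition}\label{linear}
For each $u\in U_r(\Lambda)$ there are a form $\lambda$ over $R$ and an isometry $g$ of $\Lambda\otimes_R\lambda$ such that $[g]=[u]$ and $g(t^i\otimes\lambda)=t^{i+1}\otimes\lambda$ for all $i$. The form $\lambda$ is an orthogonal summand of a hyperbolic form of some finite rank $r_0$.
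\end{proposition}

\begin{proof}[Proof of Theorem~\ref{rank} assuming Proposition~\ref{linear}]
As a form over $\Z\Gamma_m$, we have
$$\Lambda\otimes_R\lambda=\mu_0\perp\dots\perp\mu_{m-1},\qquad \mu_i=\bigoplus_{j\equiv i\ (\mathrm{mod}\ m)}t^j\otimes\lambda,$$
and $g$ permutes these summands cyclically. Identify $\mu_i$ with $\mu_0$ by means of $g^i$, for $0\leq i<m$. Then $g$ becomes the composite of $1\perp\dots\perp 1\perp g^m|_{\mu_0}$ with a cyclic permutation of $m$ copies of $\mu_0$.

Permutations of these copies define a homomorphism from the symmetric group to the abelian group $L_n(\Z\Gamma_m)$. Since $m$ is odd, an $m$--cycle is even and maps to zero. So the transfer of $[u]$ equals $[g^m|_{\mu_0}]$. Finally, $\mu_0=\Z\Gamma_m\otimes_R\lambda$ is an orthogonal summand of the hyperbolic form of rank $r_0$. Extending $g^m|_{\mu_0}$ by the identity gives the required element of $U_{r_0}(\Z\Gamma_m)$.
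\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
Let $H$ be the hyperbolic form of rank $r$ over $\Lambda$, and let $H_i$ be the $R$--span of the vectors $t^ie_j$ and $t^if_j$. For the $R$--valued form, $H$ is the orthogonal sum of the $H_i$, and each $H_i$ is hyperbolic of rank $r$. We write $H_{\geq i}$, $H_{<i}$, and $H_{[i,j)}$ for the evident partial sums. Multiplication by $t$ commutes with $u$, preserves orthogonality, and sends $H_i$ onto $H_{i+1}$.

Let $s$ be the $\Lambda$--linear isometry with $s(e_j)=te_j$ and $s(f_j)=tf_j$. It preserves $F_0$, so $[s]=0$, and it also sends $H_i$ onto $H_{i+1}$. After composing $u$ with a power of $s$, we may assume that $u(H_0)\subset H_{[0,b+1)}$ for some $b\geq 1$. Then
$$u(H_{\geq 0})\subset H_{\geq 0}\qquad\text{and}\qquad u(H_{<0})\subset H_{<b}.$$
Set $A=H_{\geq 0}\cap u(H_{<0})$. Since $H=u(H_{<0})\perp u(H_{\geq0})$, we obtain
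\begin{equation}\label{split}
H_{\geq 0}=A\perp u(H_{\geq 0}).
\end{equation}
As $A\subset H_{[0,b)}$, it follows that $A$ is an orthogonal summand of $H_{[0,b)}$. The external sum $\lambda=H_0\perp A$ is therefore a form, and it is a summand of a hyperbolic form of rank $r_0=r(b+1)$.

Equation (\ref{split}) and its translate by $t$ give
$$A\perp u(H_0)\perp u(H_{\geq1})=H_{\geq0}=H_0\perp tA\perp u(H_{\geq 1}).$$
Taking the orthogonal complement of $u(H_{\geq1})$ in $H_{\geq0}$, we see that
$$w\colon H_0\perp A\longrightarrow H_0\perp tA,\qquad w(x,y)=ux+y,$$
is an isometry of forms over $R$. Let $\wh A=\Lambda\otimes_RA$. Identify $\Lambda\otimes_R tA$ with $\wh A$ by the isometry $z\otimes ty\mapsto zt\otimes y$. Then $w$ induces an isometry $\wh w$ of
$$\nu=\Lambda\otimes_R\lambda=H\perp\wh A.$$
The isometry $g=(s\perp1)\wh w$ sends $1\otimes\lambda$ onto $t\otimes\lambda$. By $\Lambda$--linearity it sends each $t^i\otimes\lambda$ onto $t^{i+1}\otimes\lambda$. Since $[g]=[\wh w]$, it remains to show that $[\wh w]=[u]$.

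Let $\kappa\colon\wh A\to H$ be the map $z\otimes y\mapsto zy$. Whenever $\wh w(x,y)=(x',y')$, we have
\begin{equation}\label{feedback}
x'+\kappa y'=ux+\kappa y,
\end{equation}
because both sides are $\Lambda$--linear in $(x,y)$ and they agree on $H_0\perp A$.

Let $J\colon\wh A\to\wh A$ be the diagonal block of $\wh w$ on $\wh A$. It maps $t^i\otimes A$ to $t^{i+1}\otimes A$. The map $\kappa$ identifies $t^i\otimes A$ with $t^iA\subset H_{\geq i}$. Under these identifications, the definition of $w$ shows that $J$ is the restriction of the projection $H_{\geq i}\to H_{\geq i+1}$. Since $A\subset H_{<b}$, we get $J^b=0$. In particular $J-1$ is invertible.

Now apply Lemma~\ref{reduction} to $(\nu\perp-\nu;\Delta,G)$, where $G=(\wh w\perp 1)\Delta$ and $S$ is the diagonal copy of $\wh A$. Identifying $S^*$ with $\wh A$, the map $G\to S^*$ is
$$\big((x',y'),(x,y)\big)\longmapsto y'-y.$$
Because $J-1$ is invertible, this map is onto, and for each $x$ there is exactly one $y$ with $y'=y$. For that $y$, Equation (\ref{feedback}) gives $x'=ux$. The reduced formation is therefore $(H\perp-H;\Delta,(u\perp1)\Delta)$, which represents $[u]$.
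\end{proof}

\section{Aspherical polyhedra with nodes}\label{nodal}

From now on $a\geq 3$.

\begin{definition}
A \emph{nodal polyhedron} is a space $P$ obtained from a compact connected oriented PL $n$--manifold, whose boundary consists of $k\geq1$ copies of $S^a\times S^a$, by coning off each boundary component. The cone points are the \emph{nodes}. The \emph{standard resolution} is the closed manifold $M$ obtained by using a \emph{tube} $S^a\times D^{a+1}$ in place of each cone.
\end{definition}

A nodal polyhedron has a fundamental class $[P]$ generating $H_n(P;\Z)\cong\Z$. Collapsing the core spheres of the tubes gives a degree one map $M\to P$. It is an isomorphism on fundamental groups, by van Kampen's theorem.

\begin{lemma}\label{homology-M}
Let $P$ be an aspherical nodal polyhedron with $k$ nodes and fundamental group $\Gamma$. The reduced homology of the universal cover $\wt M$ is concentrated in degree $a$, where it is the free $\Z\Gamma$--module on the $k$ core spheres.
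\end{lemma}
\begin{proof}
Up to homotopy, $P$ is obtained from $M$ by attaching an $(a+1)$--cell along each core sphere. Since $\wt P$ is contractible, the claim follows from the exact sequence of $(\wt P,\wt M)$.
\end{proof}

We use the strict hyperbolization of Charney and Davis~\cite[Theorem 7.6]{CD}. To a finite connected oriented normal pseudomanifold $K$ it assigns another one, $\mathcal H(K)$, with a locally CAT$(-1)$ metric and a degree one map $\mathcal H(K)\to K$. The procedure preserves local structure: corresponding links in $\mathcal H(K)$ and $K$ are PL homeomorphic. In particular $\mathcal H(K)$ is aspherical, and its fundamental group is torsion-free and hyperbolic.

\begin{construction}\label{tower}
Choose a copy of $S^a\times D^{a+1}$ inside a ball in the torus $T^n$, and replace it by the cone on its boundary. The result $K$ is a nodal polyhedron. The identity map outside the ball extends to a degree one map $K\to T^n$. Thus $P_1=\mathcal H(K)$ is an aspherical nodal polyhedron with a degree one map $P_1\to T^n$.

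A degree one map to $T^n$ is onto on fundamental groups, so the first coordinate gives a surjection $\varphi\colon\Gamma_1=\pi_1P_1\to\Z$. Let $P_m$ be the cover corresponding to $\Gamma_m=\varphi^{-1}(m\Z)$. Then $P_m$ is an aspherical nodal polyhedron with at least $m$ nodes. Its standard resolution $M_m$ is the corresponding cover of $M_1$, and $\Gamma_m$ is torsion-free and hyperbolic.
\end{construction}

\section{Twisted resolutions}\label{twisted}

In this section $P$ is an aspherical nodal polyhedron with $k$ nodes, standard resolution $M$, and hyperbolic fundamental group $\Gamma$. We write $\Lambda=\Z\Gamma$. Since $P$ is a model for $B\Gamma$, every complex whose fundamental group is identified with $\Gamma$ has a preferred homotopy class of maps to $P$.

\begin{proposition}\label{resolution}
For every $u\in U_k(\Lambda)$ there are a finite oriented Poincar\'e complex $V$ of dimension $n$ with $\pi_1V=\Gamma$, a closed manifold $M'$, and a degree one normal map $f\colon M'\to V$, such that:
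\begin{enumerate}
\item $M'$ is oriented bordant to $M$ over $P$;
\item the surgery obstruction of $f$ is $[u]\in L_n(\Lambda)$;
\item the reduced homology of $\wt V$ is concentrated in degree $a$, where it is a free $\Lambda$--module of rank $k$.
\end{enumerate}
\end{proposition}

We need Wall's realization theorem in the explicit form given by its proof \cite[Theorem 6.5]{Wall}. Let $N_0$ be a closed connected oriented $2a$--manifold with fundamental group $\Gamma$. Let $W_-$ be the trace of $k$ trivial surgeries on $(a-1)$--spheres in $N_0$; this is the boundary connected sum of $N_0\times[0,1]$ with $k$ tubes. Its upper boundary is $N=N_0\#k(S^a\times S^a)$. Given $u\in U_k(\Lambda)$, there is a cobordism $W_+$ from $N$ to a manifold $N_1$, consisting of exactly $k$ handles of index $a+1$, together with a degree one normal map
$$\Phi\colon W_-\cup_NW_+\longrightarrow N_0\times[0,1].$$
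The map $\Phi$ is the identity on $N_0$, restricts to a homotopy equivalence $h\colon N_1\to N_0$ at the other end, and has surgery obstruction $[u]$.

The point of the construction below is that $W_-$ is already present inside $M$.

\begin{proof}[Proof of Proposition~\ref{resolution}]
By general position, there is a finite $2$--complex embedded in $M$, away from the tubes, whose inclusion is an isomorphism on fundamental groups. Join a regular neighborhood of it to each tube by a $1$--handle, and call the resulting submanifold $C$. Let $C_0$ be a smaller regular neighborhood, let $N_0=\partial C_0$, and let $D$ be the closure of $M\setminus C$. Then
$$C=C_0\cup_{N_0}W_-\qquad\text{and}\qquad M=C\cup_ND.$$
The spines of $C_0$ and $C$ have codimension at least three. So $N_0$, $N$, $C_0$, $C$, and $D$ all have fundamental group $\Gamma$. Apply Wall's theorem to $N_0$ and $u$. Since $a\geq3$, the manifolds $W_+$ and $N_1$ also have fundamental group $\Gamma$.

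Write $\overline W_+$ for $W_+$ with the opposite orientation, viewed as a cobordism from $N_1$ to $N$. Define
$$C'=C_0\cup_h\overline W_+\qquad\text{and}\qquad V=C'\cup_ND.$$
Thus $V$ consists of two compact manifolds glued by a homotopy equivalence of their boundaries, so it is a finite Poincar\'e complex, and $\pi_1V=\Gamma$. Define
$$M'=C_0\cup_{N_0}(W_-\cup_NW_+)\cup_{N_1}(\overline W_+\cup_ND).$$
Attaching $W_+\times[0,1]$ to $M\times[0,1]$ along a collar of $N$ in $M\times\{1\}$ gives a bordism from $M$ to $M'$ with fundamental group $\Gamma$. This proves (1).

Insert a collar $N_0\times[0,1]$ in $V$ next to $C_0$. Let $f$ be $\Phi$ on the middle piece of $M'$ and the tautological map on the two outer pieces. The bundle map covering $h$ glues the stable normal bundles of the outer pieces to a bundle over $V$, and this makes $f$ a degree one normal map. It is a homotopy equivalence of pairs on each outer piece. By additivity its surgery obstruction is that of $\Phi$, which proves (2).

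For (3), compose $\Phi$ with the projection to $N_0\subset C_0$. This gives retractions
$$\rho\colon C\to C_0\qquad\text{and}\qquad\rho'\colon C'\to C_0$$
that agree on $N$. Let $Q$ be the homotopy pushout of $C_0\leftarrow N\to D$, formed with this common restriction. Then $\pi_1Q=\Gamma$, and $\rho$ and $\rho'$ induce maps $M\to Q$ and $V\to Q$. We regard these as inclusions by passing to mapping cylinders. Excision, together with the fact that $\rho$ and $\rho'$ are retractions, gives
$$H_{i+1}(\wt Q,\wt M)\cong H_i(\wt C,\wt C_0)\qquad\text{and}\qquad H_{i+1}(\wt Q,\wt V)\cong H_i(\wt{C'},\wt C_0).$$
The cobordism $W_-$ consists of $k$ handles of index $a$. So does $\overline W_+$, since $n-(a+1)=a$. Hence in both cases the right-hand side is $\Lambda^k$ for $i=a$ and is zero otherwise.

Since $C_0$ has a $2$--dimensional spine and $a\geq3$, we have $H_a(\wt C,\wt C_0)\cong H_a(\wt C)$, the free module on the core spheres. The boundary map $H_{a+1}(\wt Q,\wt M)\to H_a(\wt M)$ is thereby identified with the map induced by $C\subset M$. By Lemma~\ref{homology-M} this is an isomorphism, and $\wt M$ has no other reduced homology. So $\wt Q$ is acyclic. The exact sequence of $(\wt Q,\wt V)$ now gives (3).
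\end{proof}

\section{Non-resolvable models and Pontryagin classes}\label{final}

Let $\bbL$ be the $4$--periodic quadratic $L$--theory spectrum of $\Z$, and let $\bbL\langle1\rangle$ be its $1$--connective cover. The surgery obstruction of a normal map to a closed $d$--manifold $Z$ is the assembly of a class in $H_d(Z;\bbL\langle1\rangle)$. We use the following two recognition theorems.

\begin{theorem}\label{recognition}
Let $V$ be a finite oriented Poincar\'e complex of dimension $n\geq6$ with $\mathrm{Wh}(\pi_1V)=0$. Let $f$ be a degree one normal map from a closed manifold to $V$.
\begin{enumerate}
\item {\rm(Bryant--Ferry--Mio--Weinberger~\cite{BFMW})} If the surgery obstruction of $f$ is the assembly of a class in $H_n(V;\bbL)$, then $V$ is homotopy equivalent to a closed ANR homology manifold with the disjoint disks property.
\item {\rm(Ranicki~\cite[Section 17]{Ran-book})} If it is the assembly of a class in $H_n(V;\bbL\langle1\rangle)$, then $V$ is homotopy equivalent to a closed topological manifold.
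\end{enumerate}
\end{theorem}

In each case the hypothesis says that the relevant total surgery obstruction vanishes. The existence of $f$ supplies the reduction of the Spivak fibration required by the erratum to~\cite{BFMW}.

We also need the standard properties of the symmetric signature $\sigma^*$; see~\cite{Ran-book}, especially Section 25. It is invariant under oriented homotopy equivalence and under bordism over $B\Gamma$. For a degree one normal map $Z'\to Z$ with surgery obstruction $\theta$, it satisfies
$$\sigma^*(Z')-\sigma^*(Z)=(1+T)\theta,$$
where $1+T$ is symmetrization. A closed connected oriented ANR homology $n$--manifold $X$ has a class $\cL(X)\in\bigoplus_iH_{n-4i}(X;\Q)$ that assembles to $\sigma^*(X)\otimes\Q$. Its component in degree $n$ is $I(X)[X]$. For a manifold, $\cL(X)$ is dual to the Hirzebruch class. For torsion-free hyperbolic $\Gamma$ the rational assembly map is injective~\cite{BL}. So a linear relation among symmetric signatures over $\Gamma$ implies the same relation among the images of the classes $\cL$ in $H_*(\Gamma;\Q)$.

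\begin{lemma}\label{collapse}
Let $X$ be a closed connected oriented ANR homology $n$--manifold with the disjoint disks property and fundamental group $\Gamma$. Assume that the reduced homology of $\wt X$ is concentrated in degree $a$, where it is free of rank $k\geq1$ over $\Z\Gamma$. Then $X$ contains a wedge $S$ of $k$ spheres of dimension $a$ such that $Y=X/S$ is a compact aspherical ANR with fundamental group $\Gamma$. The space $Y$ is not a manifold.
\end{lemma}
\begin{proof}
By the Hurewicz theorem, a basis of $H_a(\wt X)$ is represented by a map $\bigvee_kS^a\to X$. In an ANR homology $n$--manifold with the disjoint disks property, maps from a compact $a$--dimensional polyhedron can be approximated by embeddings when $2a+1\leq n$~\cite{Bryant}. Let $S$ be the image of such an approximation.

The quotient of a compact ANR by a closed ANR subset is a compact ANR, and $Y$ is homotopy equivalent to the mapping cone of $S\subset X$. Thus, up to homotopy, $Y$ is obtained from $X$ by attaching $(a+1)$--cells along a basis of $H_a(\wt X)$. So $\pi_1Y=\Gamma$, and $\wt Y$ is acyclic and hence contractible.

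If $Y$ were a manifold, then $X\to Y$ would be a degree one map of Poincar\'e spaces, with homology kernels $K_i=H_i(\wt X)$ for $i>0$. Duality for the kernels would give $K_{a+1}\cong\operatorname{Hom}_{\Z\Gamma}(K_a,\Z\Gamma)\neq0$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E\to S^8$ be the degree one normal map from the Milnor manifold of signature $8$. Let $\eta$ be the composite
$$T^n\longrightarrow T^4\longrightarrow S^4\longrightarrow G/\mathrm{Top}$$
of a coordinate projection, a degree one map, and a generator of $\pi_4(G/\mathrm{Top})$. Given a closed oriented $n$--manifold $Z$ with a map to $P_m$, define two elements of $L_n(\Z\Gamma_m)=L_{n+8}(\Z\Gamma_m)$:
\begin{itemize}
\item $\alpha(Z)$ is the surgery obstruction of $Z\times E\to Z\times S^8$;
\item $\beta(Z)$ is the surgery obstruction of the normal map $Z_\eta\to Z$ classified by the composite of $Z\to P_m\to P_1\to T^n$ with $\eta$.
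\end{itemize}
Both depend only on the oriented bordism class of $Z$ over $P_m$~\cite[Chapter 13B]{Wall}.

The classes $\alpha(M_m)$ and $\beta(M_m)$ are the transfers of $\alpha(M_1)$ and $\beta(M_1)$. By Remark~\ref{decorations} and Theorem~\ref{rank}, there is an $r_0$ such that both lie in the image of $U_{r_0}(\Z\Gamma_m)$ for every odd $m$. Fix an odd $m\geq r_0$, and set
$$P=P_m,\qquad M=M_m,\qquad\Gamma=\Gamma_m.$$
The number $k$ of nodes of $P$ is at least $r_0$. Since the image of $U_k(\Z\Gamma)$ is a subgroup, it contains $j\alpha(M)$ and $j\beta(M)$ for every $j\in\Z$. In what follows, all homology classes are pushed forward to $H_*(P;\Q)=H_*(\Gamma;\Q)$.

\medskip
\noindent\emph{Proof of (1).} Fix $j\in\Z$. Proposition~\ref{resolution} gives a normal map $f\colon M'\to V$ with surgery obstruction
$$j\alpha(M)=j\alpha(M').$$
The element $\alpha(M')$ is the assembly of a class in $H_{n+8}(M'\times S^8;\bbL\langle1\rangle)$, which we may push forward to $H_{n+8}(V;\bbL)=H_n(V;\bbL)$. By Theorem~\ref{recognition}(1), $V$ is homotopy equivalent to a closed ANR homology manifold $X$ with the disjoint disks property.

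To find its index, we compute
$$\sigma^*(X)=\sigma^*(V)=\sigma^*(M)-j\big(\sigma^*(M\times E)-\sigma^*(M\times S^8)\big).$$
The classes $\cL(M\times E)$ and $\cL(M\times S^8)$ push forward to $8\cL(M)$ and $0$. Hence
$$\cL(X)=(1-8j)\cL(M)\qquad\text{in }H_*(P;\Q).$$
The fundamental classes of $X$, $V$, $M'$, and $M$ all map to $[P]\neq0$. Comparing components in degree $n$ gives $I(X)=1-8j$.

By Proposition~\ref{resolution}(3), Lemma~\ref{collapse} applies to $X$. Let $Y=X/S$, and let $y$ be the image of $S$. Then $Y\setminus\{y\}=X\setminus S$ is connected, since $S$ has codimension at least two, and it has the same index as $X$. As $j$ varies we obtain every element of $1+8\Z$.

\medskip
\noindent\emph{Proof of (2).} Repeat the construction with $j\beta(M)=j\beta(M')$. This element is the assembly of a class in $H_n(M';\bbL\langle1\rangle)$, which we push forward to $V$. By Theorem~\ref{recognition}(2), $V$ is homotopy equivalent to a closed topological manifold $X_j$. As before,
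$$\cL(X_j)=\cL(M)-j\big(\cL(M_\eta)-\cL(M)\big)\qquad\text{in }H_*(P;\Q).$$
Let $\ell_j$ be the component of $\cL(X_j)$ in $H_{n-4}(P;\Q)$. Then $\ell_j=\ell_0-jv$, where $v$ is the corresponding component of $\cL(M_\eta)-\cL(M)$.

The generator of $\pi_4(G/\mathrm{Top})$ has non-zero rational Pontryagin class. So $v$ is a non-zero multiple of $\omega\cap[P]$, where $\omega$ is the pullback of the generator of $H^4(T^4)$. The map $P\to T^n$ has degree $m$, so $\omega\cap[P]$ has non-zero image in $H_{n-4}(T^n;\Q)$. Thus $v\neq0$.

Let $Y_j=X_j/S_j$ be given by Lemma~\ref{collapse}. It has exactly one non-manifold point $y_j$. The Poincar\'e dual of $\frac13p_1(Y_j\setminus\{y_j\})$ lies in
$$H^{\mathrm{lf}}_{n-4}(Y_j\setminus\{y_j\};\Q)=H_{n-4}(Y_j,y_j;\Q)=H_{n-4}(\Gamma;\Q).$$
It equals $\ell_j$, because duality commutes with restriction to open subsets.

A homeomorphism $Y_j\to Y_{j'}$ sends $y_j$ to $y_{j'}$ and preserves rational Pontryagin classes. It therefore induces an automorphism of $\Gamma$ carrying $\ell_j$ to $\pm\ell_{j'}$. Automorphisms preserve Gromov's $\ell^1$--seminorm on $H_{n-4}(\Gamma;\R)$. Since $\Gamma$ is hyperbolic and $n-4\geq2$, this seminorm is a norm~\cite{Mineyev}. Hence $\|\ell_j\|_1=\|\ell_0-jv\|_1$ tends to infinity with $|j|$, and the spaces $Y_j$ fall into infinitely many homeomorphism types.
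\end{proof}

\begin{remark}
The singular point is essential to this argument, since the middle homology of the links is what accommodates the twisted Lagrangian. The duality argument in Lemma~\ref{collapse} shows that $\Gamma$ is not an $n$--dimensional Poincar\'e duality group. Theorem~\ref{main} therefore gives no counterexample to Wall's question itself.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALMP}
P.~Albin, E.~Leichtnam, R.~Mazzeo, and P.~Piazza.
\newblock The Novikov conjecture on Cheeger spaces.
\newblock {\em J. Noncommut. Geom.}, 11:451--506, 2017.

\bibitem{Banagl}
M.~Banagl.
\newblock The $L$-class of non-Witt spaces.
\newblock {\em Ann. of Math. (2)}, 163:743--766, 2006.

\bibitem{BL}
A.~Bartels and W.~L\"uck.
\newblock The Borel conjecture for hyperbolic and CAT(0)-groups.
\newblock {\em Ann. of Math. (2)}, 175:631--689, 2012.

\bibitem{BLR}
A.~Bartels, W.~L\"uck, and H.~Reich.
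\newblock The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups.
\newblock {\em Invent. Math.}, 172:29--70, 2008.

\bibitem{BLW}
A.~Bartels, W.~L\"uck, and S.~Weinberger.
\newblock On hyperbolic groups with spheres as boundary.
\newblock {\em J. Differential Geom.}, 86:1--16, 2010.

\bibitem{Bryant}
J.~L. Bryant.
\newblock General position theorems for generalized manifolds.
\newblock {\em Proc. Amer. Math. Soc.}, 98:667--670, 1986.

\bibitem{BFMW}
J.~Bryant, S.~Ferry, W.~Mio, and S.~Weinberger.
\newblock Topology of homology manifolds.
\newblock {\em Ann. of Math. (2)}, 143:435--467, 1996.
\newblock Erratum, {\em Ann. of Math. (2)}, 200, 2024.

\bibitem{CD}
R.~M. Charney and M.~W. Davis.
\newblock Strict hyperbolization.
\newblock {\em Topology}, 34:329--350, 1995.

\bibitem{Gromov}
M.~Gromov.
\newblock Positive curvature, macroscopic dimension, spectral gaps and higher signatures.
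\newblock In {\em Functional analysis on the eve of the 21st century, Vol.~II}, volume 132 of {\em Progr. Math.}, pages 1--213. Birkh\"auser, 1996.

\bibitem{GTY}
E.~Guentner, R.~Tessera, and G.~Yu.
\newblock A notion of geometric complexity and its application to topological rigidity.
\newblock {\em Invent. Math.}, 189:315--357, 2012.

\bibitem{Mineyev}
I.~Mineyev.
\newblock Straightening and bounded cohomology of hyperbolic groups.
\newblock {\em Geom. Funct. Anal.}, 11:807--839, 2001.

\bibitem{Novikov}
S.~P. Novikov.
\newblock Algebraic construction and properties of Hermitian analogs of $K$-theory over rings with involution from the viewpoint of Hamiltonian formalism, I, II.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 34:253--288, 475--500, 1970.

\bibitem{Quinn}
F.~Quinn.
\newblock An obstruction to the resolution of homology manifolds.
\newblock {\em Michigan Math. J.}, 34:285--291, 1987.

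\bibitem{RTY}
D.~A. Ramras, R.~Tessera, and G.~Yu.
\newblock Finite decomposition complexity and the integral Novikov conjecture for higher algebraic $K$-theory.
\newblock {\em J. Reine Angew. Math.}, 694:129--178, 2014.

\bibitem{Ran-I}
A.~A. Ranicki.
\newblock Algebraic $L$-theory, I: Foundations.
\newblock {\em Proc. London Math. Soc. (3)}, 27:101--125, 1973.

\bibitem{Ran-III}
A.~A. Ranicki.
\newblock Algebraic $L$-theory, III: Twisted Laurent extensions.
\newblock In {\em Algebraic $K$-theory, III}, volume 343 of {\em Lecture Notes in Math.}, pages 412--463. Springer, 1973.

\bibitem{Ran-book}
A.~A. Ranicki.
\newblock {\em Algebraic $L$-theory and topological manifolds}, volume 102 of {\em Cambridge Tracts in Math.}
\newblock Cambridge University Press, 1992.

\bibitem{Wall}
C.~T.~C. Wall.
\newblock {\em Surgery on compact manifolds}, volume 69 of {\em Math. Surveys Monogr.}
\newblock Amer. Math. Soc., second edition, 1999.

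\end{thebibliography}

\end{document}
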